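\documentclass[aps,prx,onecolumn,notitlepage,longbibliography]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\boldsymbol\epsilon}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}

\begin{document}

\title{Time-shift invariance is the only universal constraint on the shape of
the current in rocking ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rocking ratchet turns a periodic force of zero mean into a directed current.
Cuesta, Quintero, and Alvarez-Nodarse showed that, if this current has a
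functional Taylor expansion, time-shift invariance fixes its dependence on the
amplitudes and phases of the force up to a set of unknown coefficients. We turn
this necessary condition into a characterization. For an overdamped Brownian
particle in a periodic potential, the expansion converges geometrically at all
amplitudes, uniformly in the frequencies. Conversely, every time-shift-invariant
polynomial without constant term is, up to a positive factor, exactly the Taylor
polynomial of the current in some smooth potential, and approximates that
current over any prescribed range of amplitudes. The same holds within each of
four classes of symmetric potentials once the corresponding selection rules are
imposed. This proves Curie's principle for these ratchets and yields any number
of current reversals at chosen amplitudes. It also disproves the reported
time-reversal symmetry of all one-dimensional overdamped rocking ratchets, to
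which we give an explicit counterexample.
\end{abstract}

\maketitle

\section{Introduction}

A particle in a periodic potential can drift steadily when it is rocked by a
force of zero mean \cite{bartussek,reimann}. The drift requires that certain
symmetries of the potential or of the force be broken
\cite{flach,susy,denisov}. For a weak force made of two harmonics, very
different systems give a current that is sinusoidal in a combination of the
phases and proportional to definite powers of the amplitudes \cite{quintero}.

Cuesta, Quintero, and Alvarez-Nodarse traced this regularity to the invariance
of the current under time shifts of the force \cite{cuesta}. Assuming that the
current has a functional Taylor expansion, they obtained its general form for
any number of harmonics. The argument was later extended to general systems
with periodicities in space and time \cite{casado}. These results are necessary
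conditions. They contain infinitely many undetermined coefficients and do not
say whether the dynamics imposes further relations among them.

There is reason to suspect that it might. For one-dimensional overdamped
motion, Cubero and Renzoni reported \emph{hidden} symmetries that the usual
analysis of trajectories misses \cite{cubero}. One of them reverses the space
and time arguments of the force field together. Another states that reversing
the rocking force in time never changes the current, whatever the potential.
The latter would fix all the phase lags left free in Ref.~\cite{cuesta}.

Much less is known about which currents do occur. A current is expected
whenever no symmetry forbids it, a rule known as Curie's principle
\cite{reimann}. Collet and Mart\'{\i}nez proved that the velocity of a
diffusion is analytic in its drift, and that it is nonzero for a generic drift
periodic in space and time \cite{collet}. Their genericity statement does not
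cover a given rocking force or a symmetric potential. Rigorous formulas exist
in limiting regimes such as slow rocking \cite{kondratyev}. A current reversal
can be placed at a chosen parameter value by tailoring the system
\cite{reimann}, and multiple reversals have been found in particular models
\cite{kostur,dan}.

Here we determine all possible shapes of the current of a rocked overdamped
Brownian particle. We first show that the expansion of Ref.~\cite{cuesta} holds
for this model at every amplitude, with a geometric bound on its terms. Our
main result is the converse: any finite set of its Taylor coefficients can be
prescribed at will, up to a common positive factor, by choosing the potential
alone. A law valid for all dissipative rocking ratchets must hold for this
model, so the pattern found in Ref.~\cite{cuesta} cannot be narrowed. In
particular, of the two hidden symmetries mentioned above, the first holds and
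the second does not.

The scope of these results should be clear from the outset. They concern
additive forces with finitely many harmonics, and gating ratchets are not
treated. The converse describes the shape of the current and not its size. The
potentials we construct are very rough, and their currents may be very small.

\section{General theory}

We study the Langevin equation
\begin{equation}
\dot x=-U'(x)+f(t)+\sqrt{2D}\,\xi(t),
\label{eq:langevin}
\end{equation}
where $U$ is smooth and $L$-periodic, $D>0$, and $\xi$ is standard Gaussian
white noise. Its current is $v_U[f]=\lim_{t\to\infty}\mathbb{E}[x(t)]/t$. Given
$\omega>0$ and distinct positive integers $\mathbf{q}=(q_1,\dots,q_s)$, let
$\cF$ be the $2s$-dimensional real vector space of forces
\begin{equation}
f(t)=\sum_{j=1}^s\epsilon_j\cos(q_j\omega t+\phi_j).
\label{eq:force}
\end{equation}
We write $\|\cdot\|$ for the supremum norm,
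$(\mathcal{T}_\tau f)(t)=f(t+\tau)$ for time shifts, and $(\cR f)(t)=f(-t)$ for
time reversal.

\subsection{The expansion at arbitrary amplitudes}

Let $\mathcal{D}_+$ consist of the nonzero $\bn\in\ZZ^s$ with
$\mathbf{q}\cdot\bn=0$ whose first nonzero entry is positive. Theorem~1 of
Ref.~\cite{cuesta} states that a time-shift-invariant current given by its
Taylor series has the form
\begin{equation}
v=A_{\mathbf 0}(\be)+\sum_{\bn\in\mathcal{D}_+}
\epsilon_1^{|n_1|}\cdots\epsilon_s^{|n_s|}\,
\mathrm{Re}\big[A_{\bn}(\be)e^{i\bn\cdot\bphi}\big],
\label{eq:pattern}
\end{equation}
with coefficients that are even in each amplitude. The argument of $A_\bn$ is
the phase lag of the corresponding term. For Eq.~\eqref{eq:langevin}, nothing
needs to be assumed about the Taylor series.

\begin{theo}
\label{th:direct}
The current $v_U$ has the form \eqref{eq:pattern} for all $\be\in\RR^s$, with
coefficients that are real analytic on $\RR^s$ and even in each $\epsilon_j$.
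There is a constant $\gamma>0$, depending only on $L$, $D$, and $\|U'\|$, such
that
\begin{equation}
|A_\bn(\be)|\le 4\|U'\|\prod_{j=1}^s
\left(\frac{\gamma}{s}+\sqrt{\frac{\gamma^2}{s^2}+\epsilon_j^2}\right)^{-|n_j|}
\label{eq:bound}
\end{equation}
for all $\omega$, $\mathbf{q}$, $\bn$, and $\be$.
\end{theo}

(See Appendix~\ref{app:A} for the proof.) Analyticity in the drift is due to
Ref.~\cite{collet}. What is added here is the uniform bound, which makes
Eq.~\eqref{eq:pattern} converge geometrically at every amplitude.

\subsection{Functionals realized by a ratchet}

From now on $L$, $D$, $\omega$, and $\mathbf{q}$ are arbitrary but fixed.

\begin{defi}[Reflections]
The operations $\cP$ and $\cQ$ act on potentials and on functionals
$\Gamma:\cF\to\RR$ by
\begin{equation}
\begin{aligned}
(\cP U)(x)&=U(-x), & (\cP\Gamma)[f]&=-\Gamma[-f],\\
(\cQ U)(x)&=-U(x+L/2), & (\cQ\Gamma)[f]&=-\Gamma[-\cR f],\\
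(\cP\cQ U)(x)&=-U(L/2-x),\qquad & (\cP\cQ\Gamma)[f]&=\Gamma[\cR f].
\end{aligned}
\end{equation}
For each of the five subgroups $G$ of $\{1,\cP,\cQ,\cP\cQ\}$, we denote by
$\cU_G$ the space of smooth $L$-periodic potentials fixed by $G$.
\end{defi}

The potentials fixed by $\cP$, $\cQ$, and $\cP\cQ$ are, respectively, mirror
symmetric, supersymmetric \cite{susy}, and antisymmetric. For $G=\{1\}$ there
is no restriction.

\begin{defi}[Admissibility]
A functional $\Gamma:\cF\to\RR$ is $G$-admissible if it is continuous,
$\Gamma[0]=0$, $\Gamma[\mathcal{T}_\tau f]=\Gamma[f]$ for all $\tau$ and $f$,
and $g\Gamma=\Gamma$ for all $g\in G$.
\end{defi}

A polynomial on $\cF$ is time-shift invariant exactly when it is a finite sum
\eqref{eq:pattern} with coefficients polynomial in
$\epsilon_1^2,\dots,\epsilon_s^2$ and $A_{\mathbf 0}$ real. Invariance under
the reflections amounts to the selection rules
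\begin{equation}
\begin{array}{c|cc}
 & \quad n_1+\dots+n_s\text{ even}\quad & \quad n_1+\dots+n_s\text{ odd}\quad\\
\hline
\cP & A_\bn=0 & \text{no condition}\\
\cQ & \mathrm{Re}\,A_\bn=0 & \mathrm{Im}\,A_\bn=0\\
\cP\cQ & \mathrm{Im}\,A_\bn=0 & \mathrm{Im}\,A_\bn=0
\end{array}
\label{eq:rules}
\end{equation}

\begin{theo}
\label{th:main}
Let $G$ be any of the five subgroups.
\begin{itemize}
\item[\rm (a)] For every $U\in\cU_G$, the current $v_U$ is $G$-admissible.
\item[\rm (b)] Let $\Gamma$ be a $G$-admissible polynomial of degree at most
$N$, and let $B,\delta>0$. There exist $U\in\cU_G$ and $\lambda>0$ such that
\begin{equation}
\big|\lambda v_U[f]-\Gamma[f]\big|\le\delta\|f\|^{N+1}
\qquad\text{for all $f\in\cF$ with $\|f\|\le B$.}
\label{eq:main}
\end{equation}
In particular, the Taylor polynomial of order $N$ of $\lambda v_U$ is exactly
$\Gamma$.
\end{itemize}
\end{theo}

(The proof occupies Appendices~\ref{app:B} and \ref{app:C}.) Part~(a) is known:
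the symmetries follow from Eqs.~(2), (3), and (10) of Ref.~\cite{cubero}. The
new statement is part~(b). The factor $\lambda$ cannot be omitted, because
$|v_U[f]|\le\|f\|$ for every potential (Appendix~\ref{app:A}).

\begin{coro}
\label{cor:closure}
A functional on $\cF$ is a locally uniform limit of functionals $\lambda v_U$,
with $\lambda>0$ and $U\in\cU_G$, if and only if it is $G$-admissible.
\end{coro}

Admissibility clearly passes to such limits. Conversely, approximate an
admissible functional by a polynomial on the ball $\|f\|\le B$. Subtract the
constant term and average over time shifts and over $G$. This gives an
admissible polynomial with at most twice the error, and
Theorem~\ref{th:main}(b) applies to it.

\begin{coro}[Curie's principle]
\label{cor:curie}
Give $\cU_G$ the $C^\infty$ topology.
\begin{itemize}
\item[\rm (a)] A nonzero $f\in\cF$ satisfies $v_U[f]=0$ for all $U\in\cU_G$ if
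and only if either $\cP\in G$ and $-f$ is a time shift of $f$, or $\cQ\in G$
and $-\cR f$ is a time shift of $f$. Otherwise $v_U[f]\ne0$ on an open dense
subset of $\cU_G$.
\item[\rm (b)] For a residual set of $U\in\cU_G$, the real and imaginary parts
of all Taylor coefficients of all the $A_\bn$ are nonzero, except for those
that vanish by Eq.~\eqref{eq:rules}, by the reality of $A_{\mathbf 0}$, or by
$A_{\mathbf 0}(\mathbf 0)=0$.
\end{itemize}
\end{coro}

In the two cases listed in (a), admissibility gives $v_U[f]=-v_U[f]$. Suppose
neither occurs. Take a continuous, time-shift-invariant $\chi\ge0$ with
$\chi[f]=1$, supported very close to the set of time shifts of $f$. Then
$\sum_{g\in G}g\chi$ is admissible and positive at $f$, so
Corollary~\ref{cor:closure} gives a $U\in\cU_G$ with $v_U[f]>0$. Similarly, by
Theorem~\ref{th:main}(b), each quantity in (b) is nonzero for some
$U\in\cU_G$. All these quantities are analytic in $U$ (Appendix~\ref{app:A}),
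so their zero sets are closed and have empty interior. There are countably many
of them in (b), which completes the proof.

\section{Application to different drivings}

The most studied force is biharmonic, with $\mathbf{q}=(1,2)$. Whenever we use
it below, we write $\vartheta=2\phi_1-\phi_2$.

\subsection{Phase lags without inertia}

The polynomial $\epsilon_1^2\epsilon_2\cos(\vartheta+\theta)$ is admissible for
$G=\{1,\cP\}$ and every $\theta$. Hence \emph{every} phase lag occurs, at any
given frequency and noise strength, for an overdamped particle in a
mirror-symmetric potential.

This contradicts the identity $v_U[\cR f]=v_U[f]$, stated for all potentials in
Eq.~(7) of Ref.~\cite{cubero}. The conflict can be decided without
Theorem~\ref{th:main}. Take $D=\omega=1$ and $U(x)=u(\cos x+\cos2x)$. A direct
expansion, given in Appendix~\ref{app:D}, yields
\begin{equation}
v_U[f]=\epsilon_1^2\epsilon_2\left[\frac{147}{1360}\,u^2\cos\vartheta
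+\frac{243}{3400}\,u^3\sin\vartheta+O(u^4)\right]+O(\|f\|^5).
\label{eq:example}
\end{equation}
Time reversal changes the sign of $\vartheta$, so the second term violates the
identity. Equation~(6) of Ref.~\cite{cubero} fails as well, since it is
equivalent to Eq.~(7) through the valid Eq.~(10) of that work. A potential of
this shape was simulated there at much larger amplitudes, and we make no claim
about the size of the violation in that regime.

Time reversal does preserve the current when the potential is antisymmetric.
The sinusoidal potential has this property, which accounts for the constant
phase lags in the overdamped simulations discussed in Ref.~\cite{cuesta}.

\subsection{The sinusoidal law and the optimal waveform}

By Corollary~\ref{cor:curie}(b), a generic mirror-symmetric potential obeys the
familiar law $v\propto\epsilon_1^2\epsilon_2\cos(\vartheta+\theta)$ at small
amplitudes, with a nonzero prefactor. There are nevertheless exceptions of
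arbitrarily high order. For odd $k$, the polynomial
$(\epsilon_1^2\epsilon_2)^k\cos k\vartheta$ is admissible for the full group.
Some potential with all three symmetries therefore has a current that starts at
order $3k$, with the $k$th harmonic of $\vartheta$.

It has also been proposed that a single ratio of amplitudes optimizes transport
universally \cite{chacon}. Multiply $\epsilon_1^2\epsilon_2\cos\vartheta$ by a
narrow bump function of $(\epsilon_1^2,\epsilon_2^2)$ and apply
Corollary~\ref{cor:closure}. At a given total amplitude
$\epsilon_1+\epsilon_2$, the maximum of the current can then be placed as close
as we wish to any positive ratio $\epsilon_1/\epsilon_2$. No ratio is optimal
for all potentials.

\subsection{Prescribed current reversals}

For a single harmonic, Ref.~\cite{cuesta} predicts
$v=\epsilon^2Q(\epsilon^2)$ with an unspecified function $Q$.
Theorem~\ref{th:main} shows that the shape of $Q$ is arbitrary. Given
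$0<a_1<\dots<a_k$, the choice $\Gamma=\epsilon^2\prod_i(\epsilon^2-a_i^2)$
produces a potential whose current changes sign arbitrarily close to each
$a_i$. Likewise, $\Gamma=\sum_j\pm\epsilon_j^2$ prescribes independently the
direction of transport under a single harmonic at each of the frequencies
$q_1\omega,\dots,q_s\omega$.

\subsection{The quasiperiodic limit}

Let $\mathbf{q}=(q,p)$ with $p$ and $q$ coprime, so that $\mathcal{D}_+$
consists of the positive multiples of $(p,-q)$. Summing Eq.~\eqref{eq:bound}
gives
\begin{equation}
|v_U[f]-A_{\mathbf 0}(\be)|\le
4\|U'\|\,\frac{\zeta_1^p\zeta_2^q}{1-\zeta_1^p\zeta_2^q},\qquad
\zeta_j=\frac{2|\epsilon_j|}{\gamma+\sqrt{\gamma^2+4\epsilon_j^2}}<1.
\end{equation}
As $p/q$ approaches an irrational number, the dependence on the phases thus
disappears exponentially fast in $p+q$. This holds at every amplitude and
uniformly in $\omega$. Uniformity is needed because $\omega\to0$ in this limit.

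\section{Discussion and conclusions}

Time-shift invariance was known to restrict the current of a rocking ratchet to
the pattern \eqref{eq:pattern}. We have shown that one Brownian particle in one
dimension already exhausts this pattern. Consider any property of functionals
on $\cF$ that survives multiplication by positive constants and locally uniform
limits. If it holds for the currents of all rocking ratchets, then by
Corollary~\ref{cor:closure} it follows from continuity, time-shift invariance,
and the absence of current at zero force. For the four classes of symmetric
potentials, the rules \eqref{eq:rules} are the only additions.

Two mechanisms produce this freedom. Fine roughness lets the potential set the
local resistance to flow and the local capacity to store particles
independently. A suitable sequence of resistances then mixes the force with its
time derivatives until every polynomial in the Fourier amplitudes appears in
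the density. A small modulation of the capacity converts the desired one into a
current.

Our construction gives no useful bound on $\lambda$ or on $\|U'\|$.
Theorem~\ref{th:direct} shows that there must be a price: at bounded $\|U'\|$,
high harmonics in the phases carry exponentially small currents. Finding the
largest current compatible with a prescribed shape remains open, as do the
corresponding characterizations for gating ratchets and for forces with
infinitely many harmonics.

\appendix

\section{Proof of Theorem~\ref{th:direct}}
\label{app:A}

In the appendices, $\av{\cdot}$ is the average over one period of each variable
($x$, $t$, or both) on which its argument depends, and $\av{\cdot}_x$ is the
average over $x$ only. Here we rescale time so that $D=1$.

In the frame $x-\int_0^tf$, the drift is bounded by $\|U'\|$. By Aronson's
estimates \cite{aronson}, the transition density over unit time then lies
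between two Gaussians whose constants depend only on $\|U'\|$. On the ring of
length $L$, the lower bound is Doeblin's condition. Hence the Fokker--Planck
equation
\begin{equation}
P_t+J_x=0,\qquad J=(f-U')P-P_x,\qquad\av{P}_x=1,
\end{equation}
has a unique solution periodic in $x$ and $t$, which attracts all others, and
$v_U[f]=\av{J}=-\av{U'P}$. Uniqueness gives time-shift invariance. The two
Gaussian bounds also give $a\le P\le1/a$, where $a>0$ depends only on $L$ and
$\|U'\|$.

For a complex periodic source $j\in L^2$, consider
\begin{equation}
p_t+\big[(f-U')p-p_x+j\big]_x=0,\qquad\av{p}_x=0.
\label{eq:source}
\end{equation}
Write $p=Ph$, multiply by $\bar h$, and integrate by parts to find
\begin{equation}
\frac12\frac{d}{dt}\av{P|h|^2}_x+\av{P|h_x|^2}_x
=\mathrm{Re}\,\av{j\bar h_x}_x.
\label{eq:energyA}
\end{equation}
Since $\av{Ph}_x=0$, the Poincar\'e inequality gives
\begin{equation}
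\av{P|h|^2}_x\le\av{P|h-\av{h}_x|^2}_x\le
\Big(\frac{L}{2\pi a}\Big)^2\av{P|h_x|^2}_x.
\label{eq:poincare}
\end{equation}
The period map of Eq.~\eqref{eq:source} is therefore a contraction, and there
is a unique periodic solution $p=\mathsf{T}j$. Put $\gamma=\pi a/L$. The time
average of Eq.~\eqref{eq:energyA} gives $\av{P|h_x|^2}\le\av{|j|^2/P}$. By
Eq.~\eqref{eq:poincare}, $\mathsf{T}$ has norm at most $1/(2\gamma)$ with
respect to the norm $\av{|p|^2/P}^{1/2}$.

If a periodic $b(x,t)$ with $\|b\|<2\gamma$ is added to the drift, the new
periodic density is the convergent series $\sum_{k\ge0}(\mathsf{T}b)^kP$. Thus
$v_U[f]$ is jointly analytic in $U\in C^1$ and $f$. Taking $b$ in the
complexification of $\cF$ extends $v_U$ holomorphically to a ball of radius
$2\gamma$ about each real $f$. Two such extensions agree on the real points of
their convex overlap, and hence on all of it. So $v_U$ is holomorphic for
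$\|\mathrm{Im}f\|<2\gamma$. As $P$ has norm one, the Cauchy--Schwarz inequality
gives $|v_U[f]|\le2\|U'\|$ for $\|\mathrm{Im}f\|\le\gamma$.

Let $\hat v_\bn(\be)$ be the Fourier coefficients of $v_U$ with respect to
$\bphi$. They are real analytic in $\be$, and time-shift invariance makes them
vanish unless $\mathbf{q}\cdot\bn=0$. For nonzero amplitudes, move the contour
of $\phi_j$ by $-i\,\mathrm{sgn}(n_j)y_j$, where
$|\epsilon_j|\sinh y_j=\gamma/s$. Then $\|\mathrm{Im}f\|\le\gamma$, so
\begin{equation}
|\hat v_\bn(\be)|\le2\|U'\|\prod_je^{-|n_j|y_j},\qquad
e^{-y_j}=\frac{|\epsilon_j|}{\gamma/s+\sqrt{\gamma^2/s^2+\epsilon_j^2}}.
\end{equation}
In particular, $\hat v_\bn$ vanishes to order $|n_j|$ on $\epsilon_j=0$, so
$A_\bn=2\hat v_\bn/\prod_j\epsilon_j^{|n_j|}$ is real analytic. It is even in
$\epsilon_j$ because $\epsilon_j\to-\epsilon_j$ is equivalent to
$\phi_j\to\phi_j+\pi$. With $A_{\mathbf 0}=\hat v_{\mathbf 0}$, this proves the
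theorem.

Finally, we check the bound $|v_U[f]|\le\|f\|$. We have
$J/P=f-(U+\log P)_x$ and $\av{J(U+\log P)_x}=\av{P_t(U+\log P)}=0$. Hence
$\av{J^2/P}=\av{fJ}\le\|f\|\av{J^2/P}^{1/2}$, and
$|\av{J}|\le\av{J^2/P}^{1/2}\le\|f\|$.

\section{Generalized media and proof of Theorem~\ref{th:main}(a)}
\label{app:B}

We now choose units with $D=\omega=1$. A \emph{medium} on a ring of length
$\Lambda$ is a pair $m=(r,c)$ of measurable functions with values in
$[1/\kappa,\kappa]$ for some $\kappa$. Its current is $V(m)[f]=\av{J}$, where
$(\rho,J)$ is the solution, periodic in $x$ and $t$, of
\begin{equation}
c\rho_t+J_x=0,\qquad rJ+\rho_x=f\rho,\qquad\av{c\rho}=1.
\label{eq:line}
\end{equation}
For $m=(e^U,e^{-U})$ this is the Fokker--Planck equation with $P=c\rho$, so
$V(m)=v_U$. Potentials satisfy $rc=1$, whereas in a general medium the
resistance $r$ and the capacity $c$ are independent. The time average of $J$
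does not depend on $x$, and therefore
\begin{equation}
\av{r}\,V(m)[f]=\av{f\rho}.
\label{eq:ohm}
\end{equation}
If $c=1$, then $\av{\rho}_x=1$ at all times, and consequently
\begin{equation}
V(r,1)=0\qquad\text{for every $r$.}
\label{eq:zero}
\end{equation}

\begin{lemm}
\label{lem:scalar}
For $\nu\in\ZZ$, consider on the ring the equations
\begin{equation}
\rho'+rJ=a,\qquad J'+i\nu c\rho=b.
\label{eq:scalar}
\end{equation}
If $\nu=0$, assume $\av{b}=0$ and impose $\av{c\rho}=e$.
\begin{itemize}
\item[\rm (i)] There is a unique solution. For $\Lambda\ge1$ it satisfies
$\|\rho\|+\|J\|\le C\Lambda^2(\|a\|+\|b\|+|e|)$, where $C$ depends only on
$\kappa$ and $\nu$.
\item[\rm (ii)] For $b=e=0$, the map $\mathsf{R}_\nu:a\mapsto\rho$ has $L^2$
operator norm at most $\kappa/\sqrt{|\nu|}$ if $\nu\ne0$, and at most
$2\Lambda$ if $\nu=0$.
\item[\rm (iii)] Let $\mathsf{R}(m)$ act on $L^2$ functions of $(x,t)$ by
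applying $\mathsf{R}_\nu$ to the coefficient of $e^{i\nu t}$. If $m_k\to m$
weakly-$*$ in $L^\infty$, with $\kappa$ and $\Lambda$ fixed, then
$\mathsf{R}(m_k)\to\mathsf{R}(m)$ in operator norm.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\nu\ne0$. Averaging $(\rho\bar J)'$ gives
\begin{equation}
\av{r|J|^2}-i\nu\av{c|\rho|^2}=\av{a\bar J+\rho\bar b}.
\end{equation}
The real and imaginary parts bound the mean squares of $\rho$ and $J$ by those
of $a$ and $b$. This proves uniqueness, existence by the Fredholm alternative,
and the bound in (ii). Equation~\eqref{eq:scalar} then bounds the derivatives,
which gives (i).

For $\nu=0$, integrate the second equation and fix the constant by
$\av{rJ}=\av{a}$. Then integrate the first and fix the constant by
$\av{c\rho}=e$. This gives (i). If $b=e=0$, then $J=\av{a}/\av{r}$ and
$\|\rho\|\le\int|\rho'|\le2\Lambda\av{|a|}$, which gives (ii).

For (iii), it suffices by (ii) to treat each $\nu$ separately. Let $a_k\to a$
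weakly in $L^2$. The solutions for $(m_k,a_k)$ are bounded in $H^1$, so every
subsequence has a uniformly convergent subsequence. Its limit solves the
problem for $(m,a)$. Hence $\mathsf{R}_\nu(m_k)a_k\to\mathsf{R}_\nu(m)a$ in
$L^2$, and in the same way $\mathsf{R}_\nu(m)a_k\to\mathsf{R}_\nu(m)a$. Weak
compactness of the unit ball now gives convergence in norm.
\end{proof}

Equation~\eqref{eq:line} is equivalent to $\rho=1/\av{c}+\mathsf{R}(f\rho)$.
For $\|f\|\,\|\mathsf{R}\|_{\rm op}<1$ it has a unique solution, and
Eq.~\eqref{eq:ohm} becomes
\begin{equation}
V(m)[f]=\frac{1}{\av{r}\av{c}}\sum_{k\ge0}\av{f(\mathsf{R}f)^k1}.
\label{eq:neumann}
\end{equation}

The reflections act linearly on pairs of functions by
$\cP(r,c)(x)=(r(-x),c(-x))$ and
$\cQ(r,c)(x)=(c(x+\Lambda/2),r(x+\Lambda/2))$. This agrees with their action on
potentials. Given $m_0=(r_0,c_0)$, let $(\rho^*,J^*)$ solve Eq.~\eqref{eq:line}
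for the medium $(c_0,r_0)$ and the force $-\cR f$. We call
$\sigma(x,t)=\rho^*(x,-t)$, $K(x,t)=-J^*(x,-t)$ the \emph{dual solution} of
$m_0$. It satisfies
\begin{equation}
r_0\sigma_t+K_x=0,\qquad c_0K-\sigma_x=f\sigma,\qquad\av{r_0\sigma}=1.
\label{eq:dual}
\end{equation}
The next lemma holds for small $f$ in general media, and for all $f$ in smooth
potentials.

\begin{lemm}
\label{lem:dual}
We have $V(gm)=gV(m)$ for $g=\cP,\cQ$. If $(\rho,J)$ is the solution for $m$
and $(\sigma,K)$ is the dual solution of $m_0$, then
\begin{equation}
V(m)[f]-V(m_0)[f]=-\av{(r-r_0)J\sigma+(c-c_0)\rho K}.
\label{eq:compare}
\end{equation}
\end{lemm}

\begin{proof}
The two conservation laws provide periodic $H^1$ functions $\psi,\varphi$ with
$c\rho=1+\psi_x$, $J=\av{J}-\psi_t$, $r_0\sigma=1+\varphi_x$, and
$K=\av{K}-\varphi_t$. Since $\av{\psi_x\varphi_t-\psi_t\varphi_x}=0$,
\[
\av{J}-\av{K}=\av{r_0\sigma J-c\rho K}.
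\]
The other two equations give
$\av{rJ\sigma}=\av{\rho(f\sigma+\sigma_x)}=\av{c_0\rho K}$. Thus
$\av{J}-\av{K}$ equals the right-hand side of Eq.~\eqref{eq:compare}. Taking
$m=m_0$ shows that $\av{K}=V(m_0)[f]$, which proves Eq.~\eqref{eq:compare}. By
definition, $\av{K}=-V(c_0,r_0)[-\cR f]$. Translations of the medium do not
change $V$, so the claim for $\cQ$ follows. The claim for $\cP$ is the
substitution $(x,J,f)\to(-x,-J,-f)$.
\end{proof}

Lemma~\ref{lem:dual} gives $gv_U=v_U$ for $U\in\cU_G$ and $g\in G$, and
Eq.~\eqref{eq:ohm} gives $v_U[0]=0$. Continuity and time-shift invariance were
shown in Appendix~\ref{app:A}. This proves Theorem~\ref{th:main}(a).

\section{Proof of Theorem~\ref{th:main}(b)}
\label{app:C}

We first build a $G$-invariant medium whose current almost vanishes through
order $N$, and near which all admissible Taylor coefficients can be varied
independently. We then replace media by potentials and correct the error with a
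fixed-point argument.

\subsection{Equations for the Taylor polynomials}

Use the coordinates $z_j=\epsilon_je^{i\phi_j}/2$ on $\cF$. Let $\Alg$ be the
algebra of real polynomials on $\cF$ modulo terms of degree greater than $N$.
We give it the norm $|\cdot|$ that sums the moduli of the coefficients in
$z,\bar z$. Let $E\subset\Alg$ be the subspace of $G$-admissible polynomials,
and let $V_N(m)\in\Alg$ be the Taylor polynomial of $V(m)$. By
Lemma~\ref{lem:dual}, $V_N(m)\in E$ when $m$ is $G$-invariant.

Let $F=\sum_j(z_j+\bar z_j)$ be the functional $f\mapsto f(0)$. Let $\partial$
be the derivation of $\Alg$ that generates time shifts. It multiplies the
monomial $z^{\mathbf k}\bar z^{\mathbf l}$ by $i\nu$, where
$\nu=\mathbf{q}\cdot(\mathbf k-\mathbf l)$ is the frequency of the monomial.
Time averaging is the projection $\Pi$ onto the monomials of frequency zero.

The solution at time $t$ for the force $f$ is the solution at time $0$ for the
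force $\mathcal{T}_tf$. Hence the Taylor polynomials of $\rho(x,0)$ and
$J(x,0)$, which we denote by $\rho(x),J(x)\in\Alg$, satisfy
\begin{equation}
\rho'+rJ-F\rho=0,\qquad J'+c\,\partial\rho=0,\qquad\Pi\av{c\rho}=1,
\label{eq:jet}
\end{equation}
and $V_N(m)=\Pi J$. We use the same convention for $\sigma$ and $K$.

We shall take $\Lambda$ large. A quantity is \emph{moderate} if it is bounded
by $C\Lambda^p$, and \emph{negligible} if it is bounded by $Ce^{-\Lambda/C}$,
with constants depending only on $N$ and $\mathbf{q}$. Multiplication by $F$
raises the degree, so Lemma~\ref{lem:scalar}(i) can be applied to
Eq.~\eqref{eq:jet} one monomial at a time, in order of increasing degree. This
gives the following \emph{stability estimate}: if $1/2\le r,c\le3$, any
periodic pair $(\rho,J)$ is bounded by a moderate multiple of the supremum of
the three left-hand sides in Eq.~\eqref{eq:jet}. In particular, solutions are
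moderate. A moderate element of $\Alg$ whose constant term is bounded away from
zero has a moderate inverse, given by a finite geometric series.

\subsection{A segment that generates every polynomial}

The following lemma is in the spirit of the universal inputs of control theory
\cite{sussmann}.

\begin{lemm}
\label{lem:segment}
There are $\ell>0$, a step function $r:[0,\ell]\to\{1,2\}$, and a linear map
$h\mapsto\beta^h$ from $\Alg$ to $L^\infty(0,\ell)$ with the following
property. Every solution on $[0,\ell]$ of the two differential equations in
\eqref{eq:jet}, with this $r$ and with $c=1$, satisfies
\begin{equation}
\int_0^\ell\beta^h(x)\rho(x)\,dx=h\,\rho(0)\qquad\text{for all }h\in\Alg.
\label{eq:segment}
\end{equation}
\end{lemm}

\begin{proof}
For $Y=(\rho,J)$ the equations read $Y'=(\mathsf{L}_0+r\mathsf{L}_1)Y$, where
\[
\mathsf{L}_0(\rho,J)=(F\rho,-\partial\rho),\qquad
\mathsf{L}_1(\rho,J)=(-J,0).
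\]
Let $\mathfrak{M}$ be the finite-dimensional real algebra with identity
generated by these two operators, and let $\pi(\rho,J)=\rho$. Then
$\pi\mathsf{L}_0=F\pi$ and $\pi\mathsf{L}_1\mathsf{L}_0=\partial\pi$. Hence for
every operator $w$ in the algebra generated by $1$, $F$, and $\partial$, there
is $\mathsf{W}\in\mathfrak{M}$ with $\pi\mathsf{W}=w\pi$.

Iterated commutators of $\partial$ with $F$ are multiplications by the
functionals $\partial^kF:f\mapsto f^{(k)}(0)$. The numbers $\pm q_j$ are
distinct, so by the Vandermonde determinant these functionals span the linear
forms on $\cF$. Multiplication by any $h\in\Alg$ is therefore such an operator
$w$.

Let $\Sigma$ be the set of finite products of the operators
$e^{y(\mathsf{L}_0+\mathsf{L}_1)}$ and $e^{y(\mathsf{L}_0+2\mathsf{L}_1)}$ with
$y\ge0$. Its linear span is a closed subalgebra of $\mathfrak{M}$ that contains
the derivatives at $y=0$, so it equals $\mathfrak{M}$. For a step function $r$
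on $[0,\ell]$, let $\Phi(x)\in\Sigma$ be the propagator from $0$ to $x$.
Suppose the $\Phi(x)$ span a proper subspace of $\mathfrak{M}$. Since
$\Phi(\ell)$ is invertible in $\mathfrak{M}$, the set $\Sigma\Phi(\ell)$ spans
$\mathfrak{M}$, and so some continuation of $r$ enlarges that subspace. After
finitely many continuations, the $\Phi(x)$ span $\mathfrak{M}$.

The map $\beta\mapsto\int\beta\Phi\,dx$ is then onto $\mathfrak{M}$, because a
linear form vanishing on its range vanishes on every $\Phi(x)$. Choose
$\beta^h$ with $\pi\int\beta^h\Phi\,dx=h\pi$ for $h$ in a basis of $\Alg$, and
extend linearly.
\end{proof}

\subsection{Distant inhomogeneities}

\begin{lemm}
\label{lem:far}
Let $X$ be a nonempty closed subset of the ring, and let $Z$ be the set of
points at distance at least $\Lambda/5$ from $X$. Suppose that $1\le r,c\le2$,
that $r=1$ outside $X$, and that $c=1$ outside $Z$. Then $V_N(r,c)$ is
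negligible, and $\rho'=F\rho-J$ is negligible on $Z$.
\end{lemm}

\begin{proof}
Let $(\hat\rho,\hat J)$ solve Eq.~\eqref{eq:jet} for the medium $(r,1)$. By
Eq.~\eqref{eq:zero}, $\Pi\hat J=0$. Using also $\Pi F=0$, we find outside $X$
\begin{equation}
\hat\rho''-\partial\hat\rho=F\hat\rho',\qquad
\Pi\hat\rho'=\Pi\big[F(1-\Pi)\hat\rho\big].
\label{eq:flat}
\end{equation}
Put $d=\Lambda/(5N+5)$, and let $Z_k$ be the set of points at distance at least
$(k+1)d$ from $X$, so that $Z_N=Z$. We claim that the terms of degree at most
$k$ in $\hat\rho'$ and in $(1-\Pi)\hat\rho$ are negligible on $Z_k$. For $k=0$
they vanish.

Assume the claim for $k-1$. Let $y(x)$ be the coefficient in $\hat\rho$ of a
monomial of degree $k$ and frequency $\nu\ne0$. By the first equation in
\eqref{eq:flat}, $y''-i\nu y$ is negligible on the interval of half-length $d$
about any point of $Z_k$. On this interval, subtract from $y$ the particular
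solution given by the Green function $-e^{-\sqrt{i\nu}|x|}/(2\sqrt{i\nu})$,
where $\mathrm{Re}\sqrt{i\nu}\ge1/\sqrt2$. That solution and its derivative are
negligible. The remainder solves the homogeneous equation with moderate
boundary values, so at the center it and its derivative are at most moderate
multiples of $e^{-d/\sqrt2}$. Thus $y$ and $y'$ are negligible on $Z_k$. The
second equation in \eqref{eq:flat} handles the monomials with $\nu=0$, and the
claim follows.

Let $u=(\Pi\av{c\hat\rho})^{-1}$. It is moderate, and $\partial u=0$. The pair
$(u\hat\rho,u\hat J)$ satisfies Eq.~\eqref{eq:jet} for the medium $(r,c)$,
except for the negligible term $u(c-1)\partial\hat\rho$ in the second equation.
By the stability estimate, it differs negligibly from $(\rho,J)$. Both
conclusions follow, since $\Pi(u\hat J)=0$ and
$F\hat\rho-\hat J=\hat\rho'$ on $Z$.
\end{proof}

\subsection{Varying all coefficients independently}

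\begin{lemm}
\label{lem:family}
There are $\Lambda\ge2$, $\eta>0$, and an affine family of $G$-invariant media
$m_H$ with values in $[1/2,3]$, indexed by $H\in E$ with $|H|\le\eta$, such
that $|V_N(m_H)-H|\le\eta/4$.
\end{lemm}

\begin{proof}
Place the segment of Lemma~\ref{lem:segment} on $I=[x_0,x_0+\ell]$, with
$x_0=\Lambda/8$. Let $\alpha=r-1$ on $I$, and extend $\alpha$ and the $\beta^h$
by zero. Define
\[
m_0=(r_0,c_0)=(1,1)+\sum_{g\in G}g(\alpha,0).
\]
Then $r_0=1$ outside $I\cup(-I)$, and $c_0=1$ outside the translate of this set
by $\Lambda/2$. For $\Lambda\ge40\ell$, the four intervals are at mutual
distance at least $\Lambda/5$. Let $(\rho_0,J_0)$ be the solution for $m_0$,
and let $(\sigma,K)$ be its dual solution.

Lemma~\ref{lem:far} shows that $V_N(m_0)$ is negligible. The same lemma applies
to $(c_0,r_0)$. The substitution $f\to-\cR f$ turns $F$ into $-F$, so $\sigma'$
and $K-F\sigma$ are negligible on $I$. Therefore
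\begin{equation}
K(x)=F\sigma(x_0)+\text{negligible},\qquad x\in I.
\label{eq:K}
\end{equation}

Consider a perturbation $\Delta=(\Delta r,\Delta c)$ with $\|\Delta\|\le1/2$.
By the stability estimate, it changes the solution by at most a moderate
multiple of $\|\Delta\|$. Equation~\eqref{eq:compare} then gives
\begin{equation}
V_N(m_0+\Delta)=V_N(m_0)+\mathsf{D}\Delta+O(\Lambda^p\|\Delta\|^2),\qquad
\mathsf{D}\Delta=-\Pi\av{\Delta r\,J_0\sigma+\Delta c\,\rho_0K},
\label{eq:linear}
\end{equation}
for some $p$. Since $m_0$ is $G$-invariant, Lemma~\ref{lem:dual} implies that
the derivative $\mathsf{D}$ commutes with $G$.

For $H\in E$ with homogeneous parts $H_k$, $k\ge1$, put
\[
H^\flat=\sum_k\frac1k\sum_j\Big(\frac{\partial H_k}{\partial z_j}
+\frac{\partial H_k}{\partial\bar z_j}\Big).
\]
The two derivatives have frequencies $-q_j$ and $q_j$. These are all distinct,
so $\Pi$ pairs each derivative with its own variable in $F$. Euler's identity
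then gives $\Pi(FH^\flat)=H$. Now set
\[
h=-\Lambda H^\flat\big[\rho_0(x_0)\sigma(x_0)\big]^{-1},\qquad
m_H=m_0+\frac1{|G|}\sum_{g\in G}g(0,\beta^h).
\]
The bracket has constant term $1/(\av{r_0}\av{c_0})\ge1/4$, so its inverse is
moderate. On $I$ the medium $m_0$ is that of Lemma~\ref{lem:segment}.
Equations~\eqref{eq:segment} and \eqref{eq:K} give, up to a negligible multiple
of $|H|$,
\[
\mathsf{D}(0,\beta^h)\simeq-\Lambda^{-1}\Pi\big[F\sigma(x_0)\,h\,\rho_0(x_0)\big]
=\Pi(FH^\flat)=H.
\]
Because $H$ is $G$-invariant, the same holds for $\mathsf{D}(m_H-m_0)$. After
enlarging $p$, we have $\|m_H-m_0\|\le C\Lambda^p|H|$ and, whenever this is at
most $1/2$,
\[
|V_N(m_H)-H|\le Ce^{-\Lambda/C}(1+|H|)+C\Lambda^p|H|^2.
\]
It remains to take $\eta=\Lambda^{-p-1}$ with $\Lambda$ large enough.
\end{proof}

\subsection{From media to potentials}

If $\Gamma=0$, take $U=0$. Otherwise fix $\Lambda$, $\eta$, and $m_H=(r_H,c_H)$
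as in Lemma~\ref{lem:family}, and put $\mu=\eta/(2|\Gamma|)$. Choose an odd
multiple $S$ of $\Lambda/L$ so large that
\begin{equation}
S>2,\qquad S\ge6\Lambda B,\qquad\frac{10(3\Lambda)^N}{\mu S}\le\delta.
\label{eq:S}
\end{equation}
The polynomial $\Gamma_S[f]=\mu S^{-N}\Gamma[Sf]$ belongs to $E$ and satisfies
$|\Gamma_S|\le\eta/2$.

As in Zwanzig's treatment of rough potentials \cite{zwanzig}, we use fast
oscillations to increase the local averages of both $e^U$ and $e^{-U}$. The
function $I_0(w)=(2\pi)^{-1}\int_0^{2\pi}e^{w\cos\theta}d\theta$ increases from
$1$ to $\infty$ on $w\ge0$. Since $S\sqrt{r_Hc_H}\ge S/2>1$, we can define
\[
W_H=\tfrac12\log(r_H/c_H),\qquad w_H=I_0^{-1}\big(S\sqrt{r_Hc_H}\big).
\]
Let $\chi_k$ be a smooth, even, nonnegative approximate identity. For odd $k$,
put
\[
U_{k,H}=\chi_k*W_H+(\chi_k*w_H)\cos(2\pi kx/\Lambda),\qquad
m_{k,H}=S^{-1}\big(e^{U_{k,H}},e^{-U_{k,H}}\big).
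\]
Exchanging $r$ and $c$ changes the sign of $W$ and preserves $w$. The cosine is
even and changes sign under $x\to x+\Lambda/2$. Hence $m_{k,H}$ is
$G$-invariant.

These media are bounded above and below uniformly in $k$ and $H$, and they
depend continuously on $H$. Let $k\to\infty$ and $H_k\to H$. The mollified
functions converge boundedly in $L^1$ to $W_H$ and $w_H$. Averaging over the
fast oscillation then gives the weak-$*$ limit
\[
m_{k,H_k}\to S^{-1}I_0(w_H)\big(e^{W_H},e^{-W_H}\big)=m_H.
\]
For $m_H$ we have $\|\mathsf{R}\|_{\rm op}\le2\Lambda$ and
$\av{r}\av{c}\ge1/4$. By Lemma~\ref{lem:scalar}(iii), Eq.~\eqref{eq:neumann},
and compactness of the ball $|H|\le\eta$, we can therefore fix $k$ so that all
the media $m_{k,H}$ satisfy
\begin{equation}
|V_N(m_{k,H})-H|\le\eta/2,\qquad\|\mathsf{R}\|_{\rm op}\le3\Lambda,\qquad
\av{r}\av{c}\ge1/5.
\label{eq:uniform}
\end{equation}

The continuous map $H\mapsto\Gamma_S+H-V_N(m_{k,H})$ sends the ball
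$|H|\le\eta$ of $E$ into itself. By Brouwer's theorem it has a fixed point $H$,
and there $V_N(m_{k,H})=\Gamma_S$ exactly. Bounding the tail of
Eq.~\eqref{eq:neumann} with Eq.~\eqref{eq:uniform}, we obtain
\begin{equation}
\big|V(m_{k,H})[f]-\Gamma_S[f]\big|\le10(3\Lambda)^N\|f\|^{N+1}
\qquad\text{for }\|f\|\le\frac1{6\Lambda}.
\label{eq:tail}
\end{equation}

Finally, let $U(x)=U_{k,H}(Sx)$. Since $SL$ is an odd multiple of $\Lambda$,
this potential belongs to $\cU_G$. If $(\rho,J)$ solves Eq.~\eqref{eq:line} for
$m_{k,H}$ and the force $f/S$, then $S^{-1}(\rho,J)(Sx,t)$ solves it for
$(e^U,e^{-U})$ and the force $f$. Hence
\[
v_U[f]=S^{-1}V(m_{k,H})[f/S].
\]
With $\lambda=S^{N+1}/\mu$, Eqs.~\eqref{eq:S} and \eqref{eq:tail} give
Eq.~\eqref{eq:main}. This completes the proof.

\section{Derivation of Eq.~\eqref{eq:example}}
\label{app:D}

Let $D=\omega=1$ and $L=2\pi$. Write $U=\sum_kU_ke^{ikx}$, with
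$U_{\pm1}=U_{\pm2}=u/2$, and $P=\sum_kp_k(t)e^{ikx}$, with $p_0=1$. For
$k\ne0$, let $\mathsf{G}_k=(d/dt+k^2+ikf)^{-1}$ act on periodic functions of
$t$. The Fokker--Planck equation and the current become
\[
p_k=-k\,\mathsf{G}_k\sum_l(k-l)U_{k-l}\,p_l,\qquad
v=i\sum_kkU_{-k}\av{p_k}.
\]
By Appendix~\ref{app:A}, the double expansion in $u$ and $f$ converges near
zero. Iterating twice gives
\begin{equation}
v=-i\sum_{k\ne0}k^3|U_k|^2\av{\mathsf{G}_k1}
+i\sum_{k,l\ne0}k^2l^2(k-l)U_{-k}U_{k-l}U_l\av{\mathsf{G}_k\mathsf{G}_l1}
+O(u^4).
\label{eq:D1}
\end{equation}
The second sum runs over $(k,l)=\pm(2,1),\pm(1,2),\pm(1,-1)$, and each product
of three coefficients of $U$ equals $u^3/8$.

Write $f=\sum_\nu f_\nu e^{i\nu t}$ and $g_k(\nu)=(k^2+i\nu)^{-1}$. Let $\sum'$
denote summation over $\nu_1,\nu_2$ with weight
$f_{\nu_1}f_{\nu_2-\nu_1}f_{-\nu_2}$. Expanding each $\mathsf{G}_k$ in powers
of $-ikf$, we find that the cubic part of $\av{\mathsf{G}_k1}$ is
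$ik^{-1}\sum'g_k(\nu_1)g_k(\nu_2)$. The cubic part of
$k^2l^2\av{\mathsf{G}_k\mathsf{G}_l1}$ is
\[
i\,{\sum}'\Big\{k\,g_k(\nu_1)g_k(\nu_2)+l\,g_l(\nu_1)g_l(\nu_2)
+kl\,g_k(\nu_2)g_l(\nu_1)\big[k\,g_k(\nu_1)+l\,g_l(\nu_2)\big]\Big\}.
\]
The sum of the first two terms is symmetric in $k$ and $l$, so it cancels in
Eq.~\eqref{eq:D1}. Put $a_j=g_1(\nu_j)$, $d_j=g_2(\nu_j)$, $a=a_1a_2$, and
$d=d_1d_2$. The last term in braces, multiplied by $k-l$ and summed over the
six pairs, equals
\[
4\big[2d(a_1-a_2)+a(d_2-d_1)-a(a_1-a_2)\big]=4i(\nu_2-\nu_1)\,a(d-a).
\]
The cubic part of the current is therefore
\begin{equation}
{\sum}'\Big[u^2\Big(\frac a2+2d\Big)
+\frac{iu^3}{2}(\nu_2-\nu_1)\,a(a-d)\Big]+O(u^4).
\label{eq:D2}
\end{equation}

For the biharmonic force, the weight
$f_1^2f_{-2}=\epsilon_1^2\epsilon_2e^{i\vartheta}/8$ arises from
$(\nu_1,\nu_2)=(1,2)$, $(-2,-1)$, and $(1,-1)$. For the first pair,
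$a=(-1+3i)^{-1}$ and $d=(14+12i)^{-1}$. The second pair gives the conjugate
values, and the third gives $a=1/2$ and $d=1/17$. The coefficient of
$f_1^2f_{-2}$ in Eq.~\eqref{eq:D2} is thus
\[
u^2\Big(\frac{3}{20}+\frac{24}{85}\Big)
+iu^3\Big(-\frac{2}{25}+\frac1{68}-\frac{15}{68}\Big)
=\frac{147}{340}\,u^2-\frac{243}{850}\,iu^3.
\]
Time-shift invariance removes the term linear in $f$, and mirror symmetry
removes the even orders. Multiplying by $f_1^2f_{-2}$ and adding the complex
conjugate yields Eq.~\eqref{eq:example}.

\end{document}
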